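# The exact range of the additive ρ-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowley and Macko proved that the reduced ρ-invariant associated to a finite group is a homomorphism from the topological structure set to a rational vector space. We show that the reduced ρ-invariant of any finite-dimensional unitary representation is a homomorphism into an explicit infinite cyclic subgroup of $\mathbb Q$. This subgroup depends only on the dimension of the manifold and on one integer, the level of the representation. For simple structure sets it is best possible for every level and every odd dimension at least 5. This gives a sharp form of the rationality theorems of Weinberger and of Guentner, Higson and Weinberger.

We also show that, at the prime 2, the denominators cannot be bounded in terms of the torsion in the image of the representation alone.

## 1. Introduction

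Fix a closed connected oriented topological manifold $M$ of dimension $n=2d-1\ge5$ and a representation $\alpha\colon\pi_1(M)\to U(k)$. The invariant $\rho_\alpha(M)\in\mathbb R$ of Atiyah, Patodi and Singer [APS] extends from smooth to topological manifolds (see Section 2). Its reduced form is the function
$$\tilde\rho_\alpha([h\colon N\to M])=\rho_{\alpha\circ h_*}(N)-\rho_\alpha(M)$$
on the structure set $\mathcal S^h(M)$ and on the simple structure set $\mathcal S^s(M)$. We give both sets the abelian group structure coming from algebraic surgery [R92].

Given $M\to BG$ with $G$ finite, the functions $\tilde\rho_\alpha$ for the representations of $G$ combine into a function $\tilde\rho$ with values in $\mathbb QR(G)/\langle\mathrm{reg}\rangle$. The main theorem of Crowley and Macko [CM, Theorem 1.1] says that $\tilde\rho$ is a homomorphism. Weinberger, Xie and Yu [WXY] later proved additivity for the higher ρ-invariant of an arbitrary group.

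Neither result says which values occur. For general $\alpha$, the strongest statement we know is that of Guentner, Higson and Weinberger [GHW, Theorem 7.1]. For smooth manifolds it places $\tilde\rho_\alpha$ in the ring $\mathbb Z[1/2e]$, where $e$ is defined below. We replace this ring by a cyclic group.

Put $\Gamma=\alpha(\pi_1M)\subset U(k)$, and define:

* $e$, the least common multiple of the orders of the torsion elements of $\Gamma$;
* $K$, the field generated by the traces of the elements of $\Gamma$;
* $w$, the number of roots of unity of 2-power order in $K(i)$.

The number $e$ is finite by Selberg's lemma, and $w$ is finite because $K$ is finitely generated. The *level* of $\alpha$ is the product $\ell$ of $w$ and the odd part of $e$. It is a multiple of 4. Set
$$\Lambda_d(\ell)=\frac{16}{\ell\,\prod_{p}p^{\lfloor (d-3)/(p-1)\rfloor}}\;\mathbb Z\ \subset\ \mathbb Q,$$
where $p$ runs over the odd primes dividing $\ell$.

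**Theorem 1.1.** *Let $M$ be a closed connected oriented topological manifold of dimension $2d-1\ge5$, and let $\alpha$ be a finite-dimensional unitary representation of $\pi_1(M)$ of level $\ell$.*

1. *The function $\tilde\rho_\alpha$ defines homomorphisms*
$$\mathcal S^s(M)\longrightarrow\Lambda_d(\ell)\qquad\text{and}\qquad\mathcal S^h(M)\longrightarrow\Lambda_d(\ell)+2\mathbb Z .$$
2. *For every $d\ge3$ and every positive multiple $\ell$ of $4$ there is a pair $(M,\alpha)$ of level $\ell$ for which the first homomorphism is onto. If $\ell\ne4,12$, the second is onto for the same pair.*

In dimension 5, for example, the optimal target is $\frac{16}{\ell}\mathbb Z$. The level of a representation of a finite group $G$ divides $\operatorname{lcm}(4,\exp G)$. Hence the theorem of [CM] is refined as follows.

**Corollary 1.2.** *Let $M\to BG$ be a map with $G$ finite, and let $\ell=\operatorname{lcm}(4,\exp G)$. Write a value of the homomorphism $\tilde\rho$ in the basis of non-trivial irreducible representations. Then its coefficients lie in $\Lambda_d(\ell)$ for simple structures, and in $\Lambda_d(\ell)+2\mathbb Z$ in general.*

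The order of $G$ plays no role here, and the power of 2 is independent of the dimension. For instance, if $\exp G$ divides 16 then $\tilde\rho$ is integral in all dimensions.

The corollary suggests that the level could always be replaced by $\operatorname{lcm}(4,e)$. Theorem 1.1 confirms this at all odd primes. At the prime 2 it is false.

**Theorem 1.3.** *For every $r$ there are a simple homotopy equivalence $h$ of closed smooth oriented odd-dimensional manifolds and a unitary representation $\alpha$ with $e=2$ such that the denominator of $\tilde\rho_\alpha([h])$ is divisible by $2^r$.*

### 1.1. Outline of the proof of Theorem 1.1

We first pass from $M$ to Ranicki's algebraic structure group of $B\Gamma$. When no decoration is shown, either $s$ or $h$ is allowed.

**Proposition 1.4.** *For every countable group $\Gamma$ and every virtual unitary representation $\alpha$ of $\Gamma$ there is a homomorphism $\rho_\alpha\colon\mathbb S_{2d}(B\Gamma)\to\mathbb R$, additive in $\alpha$ and natural in $\Gamma$. For every $M\to B\Gamma$, its composite with $\mathcal S(M)\cong\mathbb S_{2d}(M)\to\mathbb S_{2d}(B\Gamma)$ is $\tilde\rho_\alpha$.*

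We now return to $\Gamma=\alpha(\pi_1M)$ and vary $\alpha$ by the Adams operations $\psi^t$. Modulo $\mathbb Z$, the function $t\mapsto\rho_{\psi^t\alpha}(x)$ has two properties. Its $(d-1)$-st difference vanishes, because the relevant part of a normal invariant lives in codimension 4. It also has period $e$, because the assembly map of a linear group is injective. Together these bound the denominators.

**Theorem 1.5.** *For every $x\in\mathbb S_{2d}(B\Gamma)$,*
$$e\prod_{p\mid e}p^{\lfloor(d-3)/(p-1)\rfloor}\cdot\rho_\alpha(x)\in\mathbb Z,$$
*where $p$ runs over all primes dividing $e$.*

At the prime 2 we use the Galois invariance of Chern classes and a congruence for signatures modulo 4.

**Theorem 1.6.** *We have $\rho_\alpha(x)\in\frac{16}{w}\mathbb Z_{(2)}$ for $x\in\mathbb S^s_{2d}(B\Gamma)$, and $\rho_\alpha(x)\in\frac{16}{w}\mathbb Z_{(2)}+2\mathbb Z_{(2)}$ for $x\in\mathbb S^h_{2d}(B\Gamma)$.*

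The extremal examples are the lens spaces $Y_c=S^{2d-1}/\mu_c$, where $\mu_c\subset U(1)$ is the group of $c$-th roots of unity. If $4\mid c$, the tautological character $\chi$ of $\mu_c$ has level $c$.

**Proposition 1.7.** *If $4\mid c$, then $\tilde\rho_\chi(\mathcal S^s(Y_c))=\Lambda_d(c)$. If also $c\neq4,12$, then $\tilde\rho_\chi(\mathcal S^h(Y_c))$ contains $\Lambda_d(c)+2\mathbb Z$.*

These statements imply Theorem 1.1. Proposition 1.4 gives additivity. Theorem 1.5 gives rationality and the bound at each odd prime. Theorem 1.6 gives the bound at 2, and Proposition 1.7 gives part (2).

### 1.2. Additivity and rationality

Piazza and Zenobi [PZ] extended the theorem of [CM] to the rationalised higher ρ-invariant, and [WXY] proved the integral statement. Higson and Roe [HR] explain how to recover $\tilde\rho_\alpha$ from the higher invariant for smooth manifolds. We therefore claim no novelty for additivity alone. We include a short proof, in the spirit of [R92, Chapter 22], because the rest of the paper uses its construction.

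Weinberger proved that $\tilde\rho_\alpha$ is rational ([We] and the appendix to [FL]). The idea of applying the Novikov conjecture to the image of $\alpha$ is his, and the use of its integral form is due to [GHW]. The ρ-invariants of fake lens spaces were computed by Wall [Wa, Chapter 14] and by Macko and Wegner [MW], and Proposition 1.7 is extracted from their formulas. The new content of Theorem 1.1 is that, for simple structures, no manifold and no representation produces a value beyond those of the lens space of the same level.

**Remark 1.8.** Optimality refers to all pairs $(M,\alpha)$ of a given dimension and level, and an individual pair can have smaller range. We do not decide whether the summand $2\mathbb Z$ is needed for $\mathcal S^h$ when $\ell=4$ or $12$. Nor do we determine the best power of 2 in Theorem 1.5 as a function of $e$ and $d$ only.

Sections 2 and 3 prove Propositions 1.4 and 1.7. Section 4 prepares the bordism theory used in Section 5, which proves Theorem 1.5, and in Section 6, which proves Theorem 1.6. The examples of Theorem 1.3 are built in Section 7.

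## 2. The ρ-invariant

### 2.1. Cycles

Let $X$ be a simplicial model for $B\Gamma$. All chain complexes below are supported on finite subcomplexes of $X$. By an *$m$-cycle* we mean an $m$-dimensional locally Poincaré symmetric complex in the category $\mathbb A(\mathbb R)_*(X)$. By a *cobordism* we mean a locally Poincaré pair. We use the following facts from [R92, Chapters 5, 9, 14, 16 and Appendix B]; see also [CM, Section 5].

* The cobordism group of $m$-cycles is $H_m(X;\mathbf L(\mathbb R))$, where $\pi_*\mathbf L(\mathbb R)=\mathbb Z[b^{\pm1}]$ with $|b|=4$. We identify $m$-cycles with $(m+4)$-cycles by double skew-suspension.
* A closed oriented topological manifold $P$ over $X$ gives a cycle $C(P)$, and a compact one gives a cobordism. We have $C(P\times Q)\simeq C(P)\otimes C(Q)$ for $Q$ over a point. The resulting ring map $MSO\to\mathbf L(\mathbb R)$ is the signature on homotopy groups.
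* Cycles and cobordisms assemble to Poincaré complexes and pairs over $\mathbb R\Gamma$.

An even-dimensional cobordism $D$ thus has a twisted signature $\operatorname{sign}_\alpha D$. Its *defect*
$$\operatorname{def}_\alpha D=\operatorname{sign}_\alpha D-\dim\alpha\cdot\operatorname{sign}D\in\mathbb Z$$
is additive under gluing along boundary summands, by Novikov additivity. We choose the sign of the invariant of [APS] so that, for smooth manifolds,
$$\rho_\alpha(\partial W)=\operatorname{def}_\alpha W,\qquad\rho_\alpha(P\times Q)=\rho_\alpha(P)\operatorname{sign}Q.\tag{2.1}$$
Write $\Omega_*$ for smooth oriented bordism and $\Omega_{[m]}=\bigoplus_j\Omega_{m+4j}$. We represent elements of $\Omega_{[m]}(X)$ by manifolds whose components may have different dimensions.

**Lemma 2.1.** *There is a unique real-valued function $\rho_\alpha$ on $n$-cycles which is additive under direct sums, agrees with the invariant of [APS] on smooth manifolds, and satisfies $\rho_\alpha(\partial D)=\operatorname{def}_\alpha D$ for all cobordisms $D$.*

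*Proof.* Rationally, the map $\Omega_{[m]}(X)\to H_m(X;\mathbf L(\mathbb R))$ is the tensor product of the identity of $H_*(X;\mathbb Q)$ with the signature. So it is rationally onto, and its kernel is rationally spanned by products $P'\times Q$ with $Q\in\Omega_{[0]}$ of total signature zero. In particular, by (2.1), every $(n+1)$-cycle has defect zero.

Suppose that $P$ is smooth and $C(P)=\partial D$. We claim that $\delta(P)=\rho_\alpha(P)-\operatorname{def}_\alpha D$ vanishes. By the preceding paragraph, $\delta(P)$ is independent of $D$. By (2.1), $\delta$ is a homomorphism on the kernel of $\Omega_{[n]}(X)\to H_n(X;\mathbf L(\mathbb R))$. So we may assume $P=P'\times Q$ as above, and then $\rho_\alpha(P)=0$.

Take $D=C(P')\otimes E$, where $E$ is an algebraic null-cobordism of $C(Q)$ over $\mathbb R$. The middle cohomology of $D$ is the sum of two isotropic subspaces, given by the Künneth summands in which the degree on $P'$ is less than, or greater than, $\frac12\dim P'$. Hence $\operatorname{def}_\alpha D=0$, which proves the claim.

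Given a cycle $C$, choose $r\ge1$, a smooth $P$ and a cobordism $D$ with $\partial D=rC\oplus-C(P)$. We are forced to put
$$\rho_\alpha(C)=\tfrac1r\big(\rho_\alpha(P)+\operatorname{def}_\alpha D\big).$$
Gluing cobordisms and applying the claim shows that this is independent of the choices and has the stated properties. ∎

By uniqueness, $\rho_\alpha$ is additive in $\alpha$ and natural in $\Gamma$. Modulo $\mathbb Z$, it depends only on the class of the cycle in $H_n(X;\mathbf L(\mathbb R))$.

For a topological manifold we define $\rho_\alpha(M)=\rho_\alpha(C(M))$. Two choices of $C(M)$ are joined by a cylinder, whose defect is zero. If $\Gamma=G$ is finite, then $rM=\partial Z$ over $BG$ for some $r\geq1$, and $r\rho_\alpha(M)=\operatorname{def}_\alpha Z$. So our invariant is related to the class function $\rho(M)$ of [CM] by
$$\rho_\alpha(M)=\frac1{|G|}\sum_{g\ne1}\rho(M)(g)\,\big(\operatorname{tr}\alpha(g)-\dim\alpha\big).\tag{2.2}$$
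Other conventions change this by a sign, which does not affect our statements.

### 2.2. Structure groups

Let $\mathbf L$ be the periodic quadratic $L$-spectrum of $\mathbb Z$. Ranicki's exact sequence is
$$L_{2d}(\mathbb Z\Gamma)\xrightarrow{\ \partial\ }\mathbb S_{2d}(X)\xrightarrow{\ \operatorname{ni}\ }H_n(X;\mathbf L\langle1\rangle)\longrightarrow L_n(\mathbb Z\Gamma).$$
Replacing $\mathbf L\langle1\rangle$ by $\mathbf L$ gives the periodic group $\mathbb S^{\rm per}_{2d}(X)$.

An element of either structure group is represented by an $n$-dimensional locally Poincaré quadratic complex $C$ over $(\mathbb Z,X)$ with contractible assembly. For the decoration $s$, the assembly also has trivial Whitehead torsion [R92, Chapters 14, 15 and Appendix C]. Symmetrising $C$ and tensoring with $\mathbb R$ gives a cycle $C_{\mathbb R}$.

*Proof of Proposition 1.4.* Put $\rho_\alpha([C])=\rho_\alpha(C_{\mathbb R})$. The cobordisms in the definition of the structure group have contractible assembly, so their defects vanish. The group law is direct sum. Hence $\rho_\alpha$ is a well-defined homomorphism, also on $\mathbb S^{\rm per}_{2d}(X)$.

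A structure $h\colon N\to M$ corresponds to its kernel complex $C$ over $X$ [R92, Proposition 18.3]. The Umkehr map splits $C(N)\simeq C(M)\oplus C_{\mathbb R}$. Therefore $\rho_\alpha([C])=\rho_\alpha(N)-\rho_\alpha(M)$. ∎

If $\xi\in L_{2d}(\mathbb Z\Gamma)$, then $\partial\xi$ is the boundary of a locally Poincaré pair assembling to $\xi$. So, with a fixed sign,
$$\rho_\alpha(\partial\xi)=\pm\operatorname{def}_\alpha\xi.\tag{2.3}$$

## 3. Lens spaces

Let $f(\zeta)=(1+\zeta)/(1-\zeta)$ for $1\ne\zeta\in\mu_c$. For $c$ even, [MW, Sections 3.2 and 3.3], which build on [Wa, Theorem 14C.4], show that $\tilde\rho(\mathcal S^s(Y_c))$ is generated by:

* the elements $4(\xi+(-1)^d\bar\xi)$ with $\xi\in R(\mu_c)$;
* the elements $8(f^{d-2i}-f^{d-2i-2})$ with $1\le i\le\lfloor d/2\rfloor-1$;
* the element $8f$, if $d$ is odd.

The last two families can be replaced by the elements $8f^j$ with $1\le j\le d-2$ and $j\equiv d \pmod 2$.

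*Proof of Proposition 1.7.* Under (2.2) with $\alpha=\chi$, the first family gives $4\mathbb Z$. Put
$$S_j=\sum_{\zeta\ne1}f(\zeta)^j,\qquad T_j=\frac1c\sum_{\zeta\ne1}f(\zeta)^j(\zeta-1).$$
Then $T_0=-1$, and $S_j=0$ for odd $j$. The identity $(1+f)(\zeta-1)=-2$ gives $T_j+T_{j+1}=-\frac2cS_j$. Hence
$$T_{2a+1}=-T_{2a+2}=1-\tfrac2c(S_0+S_2+\dots+S_{2a}),$$
and therefore
$$\tilde\rho_\chi(\mathcal S^s(Y_c))=4\mathbb Z+\sum_{0\le j\le d-3}\tfrac{16}{c}S_j\,\mathbb Z.$$

We compare this with $\Lambda_d(c)$ one prime at a time, extending $v_p$ to $\overline{\mathbb Q}$. The $S_j$ are rational, and $S_0=c-1$. If $p=2$ or $p\nmid c$, then $f(\zeta)=\frac{2}{1-\zeta}-1$ is $p$-integral, and the two groups agree at $p$.

Let $p$ be an odd prime dividing $c$. Then $v_p(f(\zeta))\ge-1/(p-1)$, with equality exactly when $\zeta$ has order $p$. Thus $v_p(S_j)\ge-\lfloor j/(p-1)\rfloor$. For $\zeta$ of order $p$ we have $-pf(\zeta)^{p-1}\equiv1$ modulo the maximal ideal. It follows that $(-p)^aS_{a(p-1)}\equiv-1 \pmod p$ for all $a\ge0$. So the two groups agree at $p$ too.

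For the second assertion we may assume $c\equiv4\pmod 8$, since otherwise $2\in\Lambda_d(c)$. As $c\ne4,12$, it has a divisor $c'$ which is either $9$ or a prime at least $5$. For a generator $g$ of $\mu_{c'}$ put
$$u=g^2-g+1-g^{-1}+g^{-2}\ \ (c'=9),\qquad u=g-1+g^{-1}\ \ (c'\text{ prime}).$$
These are the cyclotomic values $g^{-2}\Phi_{10}(g)$ and $g^{-1}\Phi_6(g)$, so $u$ is a self-conjugate unit of $\mathbb Z[\mu_{c'}]$ with augmentation 1. We have $\chi(u)<0$ if we take $g=\exp(2\pi i/9)$ in the first case, and $g$ with negative real part in the second.

Since $L^s_{2d-1}(\mathbb Z[\mu_{c'}])=0$ [HT], the Rothenberg sequence provides a form $\xi\in L^h_{2d}(\mathbb Z[\mu_{c'}])$ with determinant $\pm g^auv\bar v$ for some unit $v$. Its rank is even, so the determinant is self-conjugate and $g^a=1$. The determinant therefore has opposite signs under $\chi$ and under the augmentation. Hence $\operatorname{def}_\chi\xi\equiv2\pmod4$. By (2.3), the range of $\tilde\rho_\chi$ on $\mathcal S^h(Y_c)$ contains this integer, as well as $\Lambda_d(c)\supset4\mathbb Z$. ∎

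## 4. Bordism groups

### 4.1. Normal invariants

Symmetrisation gives a map $\mathbf L\langle1\rangle\to\mathbf L(\mathbb R)$ of $MSO$-module spectra, which is multiplication by 8 on $\pi_{4i}$ for $i\ge1$. We write $y\mapsto y_{\mathbb R}$ for the induced map on homology. Let $X'$ be the $(n-4)$-skeleton of $X$.

Part (1) of the next lemma is a form of the known divisibility by 8 in 2-local surgery. Our proof uses the method of Taylor and Williams [TW]; compare also [RW].

**Lemma 4.1.** *Let $y\in H_n(X;\mathbf L\langle1\rangle)$.*

1. *There are an odd integer $q$ and $[P]\in\Omega_{n-4}(X)$ with $q\,y_{\mathbb R}=8[C(P)]$. If $y$ has finite order, then $[P]$ can be chosen of finite order.*
2. *There are $a\ge0$ and $[P]\in\Omega_{[n]}(X')$ with $2^ay_{\mathbb R}=2[C(P)]$.*

*Proof.* (1) Localise at 2. Let $F$ be the wedge of the spheres $S^{4i}$, $i\ge1$, and the Moore spectra $S^{4i+2}\cup_2e^{4i+3}$, $i\ge0$. Choose a map $F\to\mathbf L\langle1\rangle$ sending the bottom cells to generators of the homotopy groups. Choose also a map $H\mathbb Z_{(2)}\to MSO$ which is the identity on $\pi_0$. The composite
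$$H\mathbb Z_{(2)}\wedge F\to MSO\wedge F\to\mathbf L\langle1\rangle$$
is an isomorphism on homotopy groups. So $y$ lifts to $(MSO\wedge F)_n(X)$, and the lift can be chosen of finite order if $y$ has finite order.

The map $MSO\wedge F\to\mathbf L(\mathbb R)$ is the module extension of its restriction to $F$. That restriction is null on the Moore spectra, since $\pi_{4i+2}$ and $\pi_{4i+3}$ of $\mathbf L(\mathbb R)$ vanish. On $S^{4i}$ it is $8b^i$. Hence $y_{\mathbb R}=8\sum_{i\ge1}[C(P_i)]$, where the $[P_i]\in\Omega_{n-4i}(X)_{(2)}$ are components of the lift. Take $P=\sum_iP_i\times(\mathbb CP^2)^{i-1}$, and multiply by an odd integer to undo the localisation.

(2) The spectrum $\mathbf L\langle1\rangle[\frac12]$ is 3-connected, so after inverting 2 the class $y$ comes from $X'$. Sullivan's Conner–Floyd theorem [MM, Chapter 4] says that $\Omega_*(-)\otimes_{\Omega_*}\mathbb Z[\frac12][b^{\pm1}]$, formed using the signature, is a homology theory. Its map to $H_*(-;\mathbf L(\mathbb R))[\frac12]$ is an isomorphism on a point, and hence on $X'$. ∎

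### 4.2. Coboundaries over $BU(k)$

Let $B$ be $BU(k)$, with its Schubert cell structure, or one of its skeleta. All cells of $B$ have even dimension, so $\Omega_*(B)\cong H_*(B)\otimes\Omega_*$ [CF]. Since $2\Omega_{\rm odd}=0$, we have
$$2\,\Omega_{\rm odd}(B)=0.\tag{4.1}$$

Regard the map $X\to BU(k)$ classifying $\alpha$ as an inclusion. For $j\ge1$, the Newton class $s_j=j!\,\mathrm{ch}_j\in H^{2j}(BU(k);\mathbb Z)$ has a canonical real lift $\tilde s_j\in H^{2j}(BU(k),X;\mathbb R)$. On a smooth pair $(W,\partial W)\to(BU(k),X)$, it is represented by the Chern–Weil form of any unitary connection which is the given flat connection near $\partial W$. Indeed, by Stokes' theorem, integrating this form defines a functional on relative framed bordism, and hence such a class.

For $t\ge0$ let $\psi^t$ be the virtual representation of $U(k)$ with character $g\mapsto\operatorname{tr}(g^t)$. It multiplies the $j$-th Chern character form by $t^j$. The index theorem of [APS] for twisted signature operators gives, for even-dimensional $(W,\partial W)\to(BU(k),X)$,
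$$\rho_{\psi^t\alpha}(\partial W)\equiv\pm\sum_{j\ge1}\frac{(2t)^j}{j!}\,\big\langle\tilde s_j,\ \mathcal L(W)\cap[W,\partial W]\big\rangle\pmod{\mathbb Z}.\tag{4.2}$$
The sign does not depend on $t$. Here $\mathcal L$ is the total Hirzebruch class, which is a polynomial in the Pontryagin classes with coefficients in $\mathbb Z_{(2)}$.

## 5. Adams operations and the assembly map

From now until the end of Section 6, $\Gamma\subset U(k)$ is finitely generated. Fix $x\in\mathbb S_{2d}(B\Gamma)$ and define an additive map
$$\phi\colon\mathbb Z[z]\to\mathbb R/\mathbb Z,\qquad\phi(z^t)=\rho_{\psi^t\alpha}(x).$$
Note that $\phi(1)=0$. We show that $\phi$ vanishes on two ideals.

**Lemma 5.1.** *The map $\phi$ vanishes on the ideal generated by $(z-1)^{d-1}$.*

*Proof.* The map $\phi$ depends only on $\operatorname{ni}(x)_{\mathbb R}$, and it does so additively. By Lemma 4.1, two coprime multiples of this class have the form $2[C(P)]$ with $P$ smooth and mapping to $X'$. It is therefore enough to show that the $(d-1)$-st difference of $t\mapsto\rho_{\psi^t\alpha}(2P)$ vanishes modulo $\mathbb Z$.

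Since $\dim X'\le2d-5$, the map $X'\to BU(k)$ deforms into the $(2d-6)$-skeleton $B$. By (4.1), $2P=\partial W$ with $(W,\partial W)$ mapping to the mapping cylinder pair $(B,X')$. This pair has dimension at most $2d-4$, so $\tilde s_j$ vanishes on it for $j>d-2$. The right side of (4.2) is then a polynomial in $t$ of degree at most $d-2$. ∎

Let $\mathcal H_*(-)=H^\Gamma_*(-;\mathbf L^{\langle-\infty\rangle}_{\mathbb Z})$, and let $\underline E\Gamma$ be the classifying space for proper actions. We need three known results.

**(A)** The map $\mathcal H_*(\underline E\Gamma)\to\mathcal H_*(\mathrm{pt})=L_*^{\langle-\infty\rangle}(\mathbb Z\Gamma)$ is injective. Kasprowski [Ka] proves this for a finitely generated linear group with a finite-dimensional $\underline E\Gamma$, provided that $K_{-i}(\mathbb ZH)=0$ for large $i$ for each virtually nilpotent subgroup $H$. Both hypotheses hold here. As $\Gamma$ has no non-trivial unipotent elements, it has finite virtual cohomological dimension [ASh], and so a finite-dimensional $\underline E\Gamma$. Its virtually nilpotent subgroups are virtually abelian, and for these $K_{-i}(\mathbb ZH)=0$ when $i\ge2$ [FJ].

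**(B)** By Lück's equivariant Chern character [Lü], the map $\mathcal H_*(E\Gamma)\to\mathcal H_*(\underline E\Gamma)$ is rationally injective. Moreover, the image of $\mathcal H_{2d}(\underline E\Gamma)$ in $L_{2d}(\mathbb Z\Gamma)\otimes\mathbb Q$ lies in the span of the images of products $\sigma^*(Q)\otimes\theta$. Here $C\subset\Gamma$ is a finite cyclic subgroup with centraliser $Z$, the class $\theta$ lies in $L_{\rm even}(\mathbb ZC)$, and $\sigma^*(Q)$ is the symmetric signature of a closed smooth even-dimensional manifold over $BZ$.

**(C)** The exact sequence of the pair $(\mathrm{pt},E\Gamma)$ is Ranicki's periodic sequence with decoration $\langle-\infty\rangle$ [CDK, Appendix B]. In particular, there is a rational isomorphism $\mathbb S_{2d}^{\rm per}(B\Gamma)\to\mathcal H_{2d}(\mathrm{pt},E\Gamma)$.

**Lemma 5.2.** *The class $\operatorname{ni}(x)$ has finite order. If $\beta$ is a virtual unitary representation of $\Gamma$ whose character vanishes on all elements of finite order, then $\rho_\beta(x)\in\mathbb Z$.*

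*Proof.* Write $x$ also for its image in $\mathcal H_{2d}(\mathrm{pt},E\Gamma)$. Its boundary $x'\in\mathcal H_n(E\Gamma)$ vanishes in $\mathcal H_n(\mathrm{pt})$, and hence in $\mathcal H_n(\underline E\Gamma)$ by (A). By (B), $x'$ has finite order. So does $\operatorname{ni}(x)$, because $\mathbf L\langle1\rangle$ is rationally a summand of $\mathbf L$.

By (C), $\rho_\beta$ extends uniquely to a homomorphism $\mathcal H_{2d}(\mathrm{pt},E\Gamma)\to\mathbb R$. As $\dim\beta=0$, (2.3) shows that on $L_{2d}^{\langle-\infty\rangle}(\mathbb Z\Gamma)$ it equals $\pm\operatorname{sign}_\beta$, which is integer-valued.

Choose $y\in\mathcal H_{2d}(\underline E\Gamma,E\Gamma)$ with boundary $x'$. Then $x-y$ comes from $L_{2d}^{\langle-\infty\rangle}(\mathbb Z\Gamma)$, so it suffices to prove $\rho_\beta(y)=0$. Since $x'$ has finite order, a non-zero multiple of $y$ comes from $\mathcal H_{2d}(\underline E\Gamma)$. It remains to evaluate $\operatorname{sign}_\beta$ on the classes in (B).

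On $Z\times C$ we can write $\beta=\sum_\omega\beta_\omega\otimes\omega$, summed over the characters $\omega$ of $C$. Since $\beta|_C=0$, each $\beta_\omega$ has virtual dimension zero. So $\operatorname{sign}_{\beta_\omega}(Q)=0$ by (2.1), and
$$\operatorname{sign}_\beta(\sigma^*(Q)\otimes\theta)=\pm\sum_\omega\operatorname{sign}_{\beta_\omega}(Q)\operatorname{sign}_\omega(\theta)=0.\qquad∎$$

*Proof of Theorem 1.5.* The character of $\psi^{t+e}\alpha-\psi^t\alpha$ vanishes on elements of finite order. By Lemmas 5.1 and 5.2, $\phi$ therefore vanishes on the ideal
$$I=\big(z^e-1,\ (z-1)^{d-1}\big).$$
What remains is the classical estimate for the order of $z-1$ in the $K$-theory of a lens space.

Put $u=z-1$. Then
$$z^e-1=e\,u\,g(u),\qquad g(u)=\sum_{j\ge0}\frac1{j+1}\binom{e-1}{j}u^j .$$
The polynomial $g$ has constant term 1, and $eg$ has integer coefficients. For every prime $p$, the coefficient of $u^j$ has valuation at least $-v_p(j+1)\ge-j/(p-1)$. Hence the power series $1/g$ has coefficients in $\mathbb Z[1/e]$, and its $j$-th coefficient also has valuation at least $-j/(p-1)$.

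Let $g'$ be the truncation of $1/g$ after degree $d-3$, and let $\Pi=\prod_{p\mid e}p^{\lfloor(d-3)/(p-1)\rfloor}$. Then $\Pi g'\in\mathbb Z[u]$, and
$$\Pi g'\cdot(z^e-1)\equiv e\Pi u\pmod{u^{d-1}}.$$
So $e\Pi(z-1)\in I$. Applying $\phi$ gives $e\Pi\,\rho_\alpha(x)\in\mathbb Z$. ∎

## 6. Completion of the proof of Theorem 1.1

It remains to prove Theorem 1.6. In the next three lemmas, $\alpha$ may be any unitary representation of $\Gamma$ with traces in $K$, and $k$ denotes its dimension.

The first lemma rests on a theorem of Grothendieck [Gr]; see also [EM] and [Mi]. If an automorphism $\sigma$ of $\mathbb C$ acts on the $m$-th roots of unity by $\zeta\mapsto\zeta^a$, then $c_j(\alpha^\sigma)=a^jc_j(\alpha)$ in $H^{2j}(\Gamma;\mathbb Z/m)$.

**Lemma 6.1.** *For all $j,r\ge1$ we have $w\,s_j(\alpha)=0$ in $H^{2j}(\Gamma;\mathbb Z/2^r)$.*

*Proof.* The image of $\operatorname{Aut}(\mathbb C/K(i))$ under the 2-adic cyclotomic character is a closed subgroup of $1+4\mathbb Z_2$. By the definition of $w$, it is $1+w\mathbb Z_2$. Choose $\sigma$ mapping to $1+w$. The representations $\alpha^\sigma$ and $\alpha$ are semisimple and have the same character, so they are isomorphic. Thus $((1+w)^j-1)c_j=0$, which says that $wj\,c_j=0$ because $4\mid w$. Now use induction and Newton's identity
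$$s_j=c_1s_{j-1}-c_2s_{j-2}+\dots+(-1)^{j-1}jc_j.\qquad∎$$

**Lemma 6.2.** *If $[P]\in\Omega_{\rm odd}(X)$ has finite order, then $8\rho_\alpha(P)\in\frac{16}w\mathbb Z_{(2)}$.*

*Proof.* Homology has coefficients in $\mathbb Z_{(2)}$ unless stated otherwise. By (4.1), $2P=\partial W$ over $BU(k)$. For $j\ge1$, let $z_j\in H_{2j}(BU(k),X)$ and $y_j\in H_{2j-1}(X)$ be the components of the images of $\mathcal L(W)\cap[W,\partial W]$ and $\mathcal L(P)\cap[P]$. Then $\partial z_j=2y_j$. The class $y_j$ is a bordism invariant, so $2^ry_j=0$ for some $r\geq1$.

Since $H_{2j-1}(BU(k))=0$, we can write $y_j=\partial z_j'$. Then $2^rz'_j$ is the image of a class $a\in H_{2j}(BU(k))$. The reduction of $a$ modulo $2^r$ vanishes in relative homology, so it comes from $H_{2j}(X;\mathbb Z/2^r)$. Lemma 6.1 gives $w\langle s_j,a\rangle\equiv0\pmod{2^r}$. In other words, $\langle\tilde s_j,z'_j\rangle\in\frac1w\mathbb Z_{(2)}$.

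The class $z_j-2z_j'$ comes from $H_{2j}(BU(k))$, so $\langle\tilde s_j,z_j\rangle\in\frac2w\mathbb Z_{(2)}$. Finally, $2^j/j!\in2\mathbb Z_{(2)}$ for $j\ge1$. Formula (4.2) with $t=1$ now gives $2\rho_\alpha(P)\in\frac4w\mathbb Z_{(2)}$. ∎

The next lemma uses the familiar principle that the determinant of a hermitian form controls its signature modulo 4; compare [Wa, Chapter 13A] and [HKR].

**Lemma 6.3.** *Let $x\in\mathbb S_{2d}(X)$, and suppose that $\operatorname{ni}(x)_{\mathbb R}=8[C(P)]$. Then $\rho_\alpha(x)-8\rho_\alpha(P)\in2\mathbb Z$. If $x\in\mathbb S^s_{2d}(X)$ and $\det\alpha=1$, then this difference lies in $4\mathbb Z$.*

*Proof.* Adding trivial summands to $\alpha$ changes nothing, so assume $4\mid k$. Represent $x$ by $C$, and choose a cobordism $D$ with $\partial D=C_{\mathbb R}\oplus-8C(P)$. The difference in question is $\operatorname{def}_\alpha D$, which is congruent to $\operatorname{sign}_\alpha D$ modulo 4.

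Let $A=M_k(\mathbb C)$ with its usual involution. As $k$ is even, the determinant identifies $\widetilde K_1(A)$ with $\mathbb C^\times$. Put $U=\mathbb C^\times$ for the first assertion and $U=\mathbb R_{>0}$ for the second. We need two facts about the groups $L^U_*(A)$.

First, an element of $L^U_{2d}(A)$ is represented by a non-singular complex hermitian matrix whose size is divisible by 4 and whose determinant lies in $U$. For odd $d$ we have multiplied by $i$, which does not alter the determinant. So the signature is even, and it is divisible by 4 if $U=\mathbb R_{>0}$.

Second, $L^U_{2d-1}(A)=0$. This follows from the Rothenberg sequences
$$L^p_{2d}(A)\to\widehat H^{2d}(\mathbb Z/2;\mathbb Z/k)\to L^h_{2d-1}(A)\to L^p_{2d-1}(A)=0,$$
$$L^h_{2d}(A)\to\widehat H^{2d}(\mathbb Z/2;\mathbb C^\times/U)\to L^U_{2d-1}(A)\to L^h_{2d-1}(A).$$
In each of them the first map is onto. For the upper sequence use a form on the simple module, and for the lower one a form with negative determinant.

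Now assemble everything and change rings along $\alpha\colon\mathbb R\Gamma\to A$. The duality map of a cycle or cobordism is triangular with respect to the simplices of $X$, and its diagonal terms are chain equivalences over $\mathbb R$. So its assembled torsion lies in the subgroup generated by $\mathbb R^\times$ and $\Gamma$. In both cases $\alpha$ maps this subgroup into $U$. Thus $D$ and $C(P)$ have duality torsion in $U$. By hypothesis, $C_{\mathbb R}$ becomes contractible with torsion in $U$.

Since $L^U_{2d-1}(A)=0$, the complex $C(P)$ bounds over $A$ a Poincaré pair $E$ with torsion in $U$. Glue eight copies of $E$ to $D$. The remaining boundary is contractible with torsion in $U$, so we obtain an element of $L^U_{2d}(A)$. Its signature is $\operatorname{sign}_\alpha D+8\operatorname{sign}E$, and the first fact finishes the proof. ∎

*Proof of Theorem 1.6.* By Lemma 5.2, $\operatorname{ni}(x)$ has finite order. Lemma 4.1(1) gives an odd $q$ and a class $[P]$ of finite order with $\operatorname{ni}(qx)_{\mathbb R}=8[C(P)]$. Lemmas 6.2 and 6.3 then prove the statement for the decoration $h$.

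Let $x\in\mathbb S^s_{2d}(B\Gamma)$, and put $\omega=\det\alpha$. This character takes values in $K$, by Newton's identities. The representation $\alpha\oplus\omega^{-1}$ has traces in $K$ and determinant 1, so the same lemmas give
$$\rho_\alpha(x)+\rho_{\omega^{-1}}(x)\in\tfrac{16}w\mathbb Z_{(2)}.$$
It remains to show that $\rho_{\omega^{-1}}(x)$ lies in this group.

The image of $\omega$ is the product of a finitely generated free abelian group and a finite group of roots of unity in $K$. Hence $\omega^{-1}$ is joined by a path of unitary characters to a character $\omega_0\colon\Gamma\to\mu_c$, where we may take the 2-part of $c$ to be $w$. Some non-zero multiple of $x$ equals $\partial\xi$ for a non-singular form $\xi$. The twisted signature of $\xi$ is constant along the path, so $\rho_{\omega^{-1}}(x)=\rho_{\omega_0}(x)$ by (2.3).

The map $Y_c\to B\mu_c$ is $n$-connected, so $H_n(B\mu_c,Y_c;\mathbf L\langle1\rangle)=0$. Consequently $\mathcal S^s(Y_c)\to\mathbb S^s_{2d}(B\mu_c)$ is onto. By naturality and Proposition 1.7,
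$$\rho_{\omega_0}(x)=\rho_\chi\big((\omega_0)_*x\big)\in\Lambda_d(c)\subset\tfrac{16}w\mathbb Z_{(2)}.\qquad∎$$

As explained in Section 1.1, this completes the proof of Theorem 1.1. Corollary 1.2 follows from it and (2.2).

## 7. Large denominators from a single involution

*Proof of Theorem 1.3.* **The manifold.** Multiplication by the quaternion $j$ acts on the Hopf bundle over $S^2$. It covers the antipodal map, preserves the orientation of the total space, and has square $-1$. Attach two antipodal handles to $S^2$, and pull back along the equivariant collapse map. We obtain a surface $\Sigma$ of genus 2 with a plane bundle of Euler number $\pm1$. It carries a bundle isometry $j$ which covers a free involution, preserves the orientation of the total space, and has square $-1$.

Let $m\ge2$ be a power of 2, and let $\nu\to\Sigma^m$ be the $m$-fold product bundle. Define
$$\tau(v_1,\dots,v_m)=(jv_m,v_1,\dots,v_{m-1}).$$
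This map preserves orientation. We have $\tau^m=(j,\dots,j)$ and $\tau^{2m}=-1$, so $G=\langle\tau\rangle$ is cyclic of order $4m$. Since $\tau^m$ has no fixed point on the base, $G/\{\pm1\}$ acts freely on $\Sigma^m$, and $G$ acts freely on the sphere bundle $S(\nu)$. Put $P=S(\nu)/G$, and let $\chi$ be a faithful character of $G$.

Apply the $G$-signature theorem [AS, Sections 6 and 7] to the disc bundle $D(\nu)$. It gives $\rho(P)(g)=\operatorname{sign}(g,D(\nu))$ for $g\ne\pm1$. For $g=-1$ the two sides differ by the self-intersection number of the zero section, which is $\pm1$. By (2.2),
$$\rho_\chi(P)\equiv\pm\frac1{2m}\pmod{\mathbb Z}.\tag{7.1}$$

**The group.** Let $\Gamma=\pi_1(P)$. This is the group of all lifts of elements of $G$ to the universal cover $\widetilde D$ of $D(\nu)$. Fibrewise multiplication by $-1$ is a central involution in $\Gamma$. The quotient $\Gamma_0$ by this involution acts freely on the contractible manifold $\widetilde\Sigma^m$, so it is torsion-free. Thus $\Gamma$ has exactly one non-trivial element of finite order.

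The group $\pi_1(\Sigma)$ embeds in $SU(2)$ [BGSS], and $\pi_1(\Sigma)^m$ has finite index in $\Gamma_0$. Inducing gives a faithful finite-dimensional unitary representation $\iota$ of $\Gamma_0$. For every $q\ge1$, the representation $\alpha=\chi\oplus q\iota$ is faithful on $\Gamma$, so it has $e=2$.

**The homotopy equivalence.** The action of $\Gamma$ on $\widetilde D$ is proper, cocompact and orientation-preserving. The rational chains of $(\widetilde D,\partial\widetilde D)$ therefore form a Poincaré pair of finite projective $\mathbb Q\Gamma$-complexes. Hence the symmetric signature of $P$ vanishes in $L^p_*(\mathbb Q\Gamma)$. By the product formula, so does the image of the surgery obstruction of the smooth degree one normal map $P\times K3\to P\times S^4$.

The kernel of $L^s_*(\mathbb Z\Gamma)\to L^p_*(\mathbb Q\Gamma)$ is killed by a power $2^a$ which is independent of the group and of the degree. This follows from the Rothenberg sequences and from Ranicki's theorem that localisation from $\mathbb Z\Gamma$ to $\mathbb Q\Gamma$ is an isomorphism modulo 8-torsion [R81, Section 3.6].

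Choose a connected smooth $P'$ with fundamental group $\Gamma$ which is bordant to $2^aP$ over $B\Gamma$. Then $P'\times K3\to P'\times S^4$ has zero obstruction in $L^s_*(\mathbb Z\Gamma)$. It is therefore normally bordant to a simple homotopy equivalence $h$ of smooth manifolds of dimension $4m+3$. By (2.1) and (7.1),
$$\tilde\rho_\chi([h])\equiv-16\cdot2^a\rho_\chi(P)\equiv\pm\frac{2^{a+3}}m\pmod{\mathbb Z}.$$
By Theorem 1.5, $\tilde\rho_\iota([h])$ is rational, so we can choose $q$ with $q\tilde\rho_\iota([h])\in\mathbb Z$. Then $\tilde\rho_\alpha([h])\equiv\pm2^{a+3}/m\pmod{\mathbb Z}$. Taking $m=2^{a+3+r}$ proves the theorem. ∎
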